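\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\irond}{\mathcal{I}}
\newcommand{\xrond}{\mathcal{X}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PGL}{\operatorname{PGL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Secant Lines and the Strong Maximal Rank Conjecture]{Secant Lines and the Strong Maximal Rank Conjecture\\ in $\PP^3$ and $\PP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Robu's theorem on the Strong Maximal Rank Conjecture for quadrics in $\PP^4$. The component of the expected dimension is obtained from rational and canonical curves by attaching secant lines contained in the quadric. The proof uses neither limit linear series nor the Maximal Rank Theorem. It works in $\PP^r$, and we also recover Robu's theorem in $\PP^3$ and his components that dominate the Jacobian.
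\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a general complex curve of genus $g$. By Brill--Noether theory \cite{ACGH}, the variety $G^r_d(C)$ of linear series $\ell=(L,V)$ of degree $d$ and dimension $r$ is nonempty exactly when
$$\rho(g,r,d)=g-(r+1)(g-d+r)\ge 0.$$
It is then smooth of dimension $\rho(g,r,d)$, and irreducible if this number is positive.

The quadrics containing the image of $C$ under $\ell$ form the kernel of the multiplication map
$$\nu(\ell):\Sym^2V\to H^0(C,L^2).$$
For general $\ell$ this map has maximal rank, by the Maximal Rank Theorem \cite{Larson17}. The \textbf{Strong Maximal Rank Conjecture (SMRC)} of Aprodu and Farkas \cite{AF11} is about the remaining series. It asks whether the closed subset $Q^r_d(C)\subseteq G^r_d(C)$ where $\nu(\ell)$ does not have maximal rank has the dimension expected of a determinantal locus, namely
$$\alpha(g,r,d)=\rho(g,r,d)-1-\left|\binom{r+2}{2}-(2d+1-g)\right|.$$

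The next two statements are Theorems 1.1 and 1.2 of Robu's paper \cite{Robu26}. The second is the difficult one, and our main purpose is to give it a simple proof.

\begin{theorem}[SMRC for $r=3$]\label{thm:P3}
Suppose that $g\ge1$ and $\rho(g,3,d)\ge0$. For a general curve $C$ of genus $g$, the locus $Q^3_d(C)$

$\bullet$ is empty if $(g,d)\in\{(1,4),(2,5),(4,6)\}$, if $d\le g+1$, or if $d=g+2$ and $g$ is odd;

$\bullet$ is nonempty of pure dimension $2(d-g-2)$ in all other cases.
\end{theorem}

\begin{theorem}[SMRC for $r=4$]\label{thm:P4}
Suppose that $g\ge1$, $d\ge g+3$ and $\rho(g,4,d)\ge0$. For a general curve $C$ of genus $g$, the locus $Q^4_d(C)$

$\bullet$ is empty if $(g,d)\in\{(1,5),(2,6),(3,7),(5,8),(6,9),(7,10)\}$;

$\bullet$ has dimension $2,3,2,5,8,11$ for $(g,d)=(4,8),(5,9),(8,11),(6,10),(4,9),(2,8)$ respectively;

$\bullet$ has a component of dimension $\alpha(g,4,d)=3(d-g)-7>0$ whenever $2d\ge g+14$.
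\end{theorem}

The components come from a result that holds in every $\PP^r$.

\begin{theorem}\label{thm:Pr}
Let $r\ge3$, $g\ge0$ and $2d+1-g\ge\binom{r+2}{2}$. Assume that either

\textbf{(a)} $d\ge g+r$, or

\textbf{(b)} $d=g+r-1$ and $g\ge r+1\ge5$.

\noindent For a general curve $C$ of genus $g$, the locus $Q^r_d(C)$ has a component of dimension $\alpha(g,r,d)$, whose general member lies on a unique quadric, and this quadric is smooth. In case \textbf{(a)}, the image of this component in $\Pic^d(C)$ has dimension $\min\{\alpha(g,r,d),g\}$.
\end{theorem}

When $\alpha(g,r,d)\ge g$, the component in case \textbf{(a)} therefore dominates $\Pic^d(C)$. This contains Theorem 1.3 of \cite{Robu26}. We do not treat the stratified conjecture proposed in that paper.

The idea of the proof is as follows. Suppose that $C$ is mapped into a smooth quadric. The pairs $(x,y)$ whose secant line lies in the quadric form a divisor on $C\times C$, and this divisor determines both the map and the quadric up to projective equivalence. So when the map and the quadric vary, the divisor sweeps out $C\times C$. For fixed general $x,y$, containing the secant line is thus exactly one condition, and it can be satisfied. Parametrizing the line gives one dimension back. Attaching the line therefore takes us from $(g,d)$ to $(g+1,d+1)$ without changing the dimension, as the conjecture requires. The line also removes one superfluous quadric, if there is any. This allows the induction to start from rational and canonical curves, even though these may lie on many quadrics.

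\section{Earlier Work on the Conjecture}

Farkas and Ortega \cite{FO11} proved the emptiness statement in $\PP^3$ for $d\le g+1$, and found a two-dimensional component of $Q^4_{g+3}(C)$ in odd genus.

Robu proves Theorem \ref{thm:P4} by induction with $d-g$ fixed. He first bounds the locus of series on singular quadrics, by studying sums of two pencils and varieties of secant divisors. His base cases come from \cite{Larson17} and \cite{Kadikoylu19}. His inductive step attaches an elliptic tail and takes place in a stack of limit linear series equipped with quadrics.

More recently, Lian \cite{Lian26} determined exactly when a general curve has an unobstructed nondegenerate map to a smooth quadric in $\PP^r$, $r\ge4$. He deduces the existence of components as predicted by the SMRC, with the help of a further argument given in an appendix (see his Proposition 4.4.1 and Theorem A.0.1). His proof is also an induction through nodal curves. Its difficulty lies in the base cases, which rest on the Maximal Rank Theorem and on a new theorem that the general quadric through a general Brill--Noether curve is smooth. His existence theorem reaches degrees $d<g+r-1$, which we do not consider, and we claim no priority for Theorem \ref{thm:Pr} where it overlaps with his work. The saving here is that one step controls both the dimension and the number of quadrics. As a result the base cases are classical, and uniqueness of the quadric needs no separate proof.

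Attaching secant lines is an old technique; see \cite{Sernesi84} and \cite{BE87}. The closest model for our induction is Kadik\"oyl\"u \cite[\S2]{Kadikoylu19}. He starts from rational normal curves and canonical curves, and uses the fact that a general secant line imposes one condition on the quadrics through a fixed curve. We let the map vary too, which allows the induction to continue after only one quadric is left.

As in \cite[\S2]{Robu26}, a few small cases follow from results on normal generation. The multiplication map of the complete series $|L|$ is surjective if $\deg L\ge2g+1$ (Castelnuovo). By Green and Lazarsfeld \cite{GL86}, it is also surjective if $L$ is very ample and
\begin{equation}\label{eq:GL}
\deg L\ge 2g+1-2h^1(C,L)-\operatorname{Cliff}(C).
\end{equation}
A general curve has gonality $\lceil g/2\rceil+1$ and, for $g\ge4$, Clifford index $\lfloor (g-1)/2\rfloor$. These results are needed only for the small cases in Section \ref{sec:final}.

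\section{The Incidence Variety of Maps and Smooth Quadrics}

Fix $r\ge3$ and put
$$N=\binom{r+2}{2},\qquad \gamma=\dim\PGL_{r+1}=r(r+2),\qquad \delta=(r-1)(d-g+1)+N-1.$$
The number $\delta$ depends only on $d-g$. A direct computation gives
\begin{equation}\label{eq:delta}
\alpha(g,r,d)=\delta-\gamma=(r-1)(d-g+1)-\binom{r+1}{2}\qquad\text{if }2d+1-g\ge N.
\end{equation}

\subsection{Regular pairs}

Let $X$ be a connected projective nodal curve of arithmetic genus $g$. Call a map $f:X\to\PP^r$ \emph{admissible} if it is nondegenerate, finite, and birational onto its image. For a finite map, the last condition says that the cokernel of $\OO_{\PP^r}\to f_*\OO_X$ has finite support. Hence admissibility is open in flat families. Consider the incidence variety
$$\irond_d(X)=\{(f,q)\mid f\text{ admissible of degree }d,\ q\text{ a smooth quadric containing }f(X)\}.$$
The group $\PGL_{r+1}$ acts on it, and acts freely on the maps $f$. To a pair $z=(f,q)$ we attach three numbers:

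$\bullet$ $m(z)$, the dimension of $\irond_d(X)$ at $z$;

$\bullet$ $p(z)$, the dimension at $z$ of the locus of pairs with the same line bundle $f^*\OO(1)$;

$\bullet$ $\kappa(z)$, the dimension of the locus of pairs with the same map $f$. This is the projective dimension of the system of all quadrics containing $f(X)$.

\noindent We call $z$ \emph{regular} if $m(z)\le\delta$. The number $p(z)$ serves only for the last sentence of Theorem \ref{thm:Pr}, and can be ignored in the proof of Theorem \ref{thm:P4}.

\subsection{Smoothing}

We use the standard dimension estimate for spaces of maps \cite[Theorem II.1.7]{Kollar96}. Let $S$ be a smooth variety, $\mathcal{C}\to S$ a flat projective family of nodal curves, and $\mathcal{Y}\to S$ a smooth projective morphism. Then every component of $\Hom_S(\mathcal{C},\mathcal{Y})$ through a map $f:\mathcal{C}_s\to\mathcal{Y}_s$ has dimension at least $\chi(f^*T_{\mathcal{Y}_s})+\dim S$.

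\begin{lemma}\label{lem:smoothing}
The functions $m,p,\kappa$ are upper semicontinuous on $\irond_d(X)$, and every component of $\irond_d(X)$ has dimension at least $\delta$. If $X$ carries a regular pair $z$, then the general smooth curve of genus $g$ carries a regular pair $z'$ of the same degree, with $p(z')\le p(z)$ and $\kappa(z')\le\kappa(z)$.
\end{lemma}

\begin{proof}
Let $\xrond\to B$ be a flat projective family of nodal curves over a smooth irreducible variety, having $X$ as a fiber. Let $\Pi\subset\PP^{N-1}$ be the space of smooth quadrics. The varieties $\irond_d(\xrond_b)$ are the fibers over $B$ of an open subset $\irond$ of the scheme of maps, over $S=B\times\Pi$, from the family of curves to the universal quadric. For a smooth quadric $q$ we have $\omega_q^{-1}=\OO_q(r-1)$, so
$$\chi(f^*T_q)=(r-1)(d+1-g).$$
Thus every component of $\irond$ has dimension at least $\delta+\dim B$.

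The functions $m$, $p$ and $\kappa$ are the local fiber dimensions of the maps from $\irond$ to $B$, to the relative Picard space $\Pic_{\xrond/B}$ (see \cite[\S8.3]{BLR}) and to $\Hom_B(\xrond,\PP^r\times B)$. By Chevalley's theorem they are upper semicontinuous. Taking $B$ to be a point gives the first sentence of the lemma.

Now take for $\xrond\to B$ a versal deformation of $X$. Nodal curves are unobstructed and smoothable, so $B$ is smooth and the smooth fibers dominate the moduli space of curves. Consider the open neighborhood of $z$ in $\irond$ where $m\le\delta$, $p\le p(z)$ and $\kappa\le\kappa(z)$. It has dimension at least $\delta+\dim B$, and its fibers over $B$ have dimension at most $\delta$. Hence it dominates $B$.
\end{proof}

\subsection{Rational curves and canonical curves}

\begin{lemma}\label{lem:start}
The general curve of genus $g$ carries a regular pair $z$ of degree $d$ with
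$$\kappa(z)=\max\{0,\,N-2-2d+g\}$$
in each of the following cases:

\textbf{(a)} $g=0$ and $d\ge r$;

\textbf{(b)} $g=r+1\ge5$ and $d=2r$.
\end{lemma}

\begin{proof}
\textbf{(a)} The admissible maps $\PP^1\to\PP^r$ of degree $d$ form an irreducible variety $M$ of dimension $(r+1)(d+1)-1=\delta-(N-2-2d)$.

We first count the maps in $M$ that lie on a given quadric of rank $n$. By nondegeneracy we may assume $n\ge3$. Choose coordinates so that the quadric involves only the first $n$ variables. Then such a map has the form
$$[h\varphi_0:\dots:h\varphi_{n-1}:s_n:\dots:s_r],$$
where $h$ is a binary form of some degree $b$, the $s_i$ are forms of degree $d$, and $\varphi$ is a morphism of degree $d-b$ to a smooth quadric of dimension $n-2$. The tangent bundle $T$ of that quadric is globally generated, so $\varphi$ depends on at most $h^0(\varphi^*T)=(n-2)(d-b+1)$ parameters. The total is at most
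$$b+(n-2)(d-b+1)+(r+1-n)(d+1)=(r-1)(d+1)-(n-3)b\le(r-1)(d+1).$$
Letting the quadric vary, we find that the pairs $(f,q)$ with $f\in M$ and $q\supset f(\PP^1)$ of any rank form a variety of dimension at most $\delta$. Those with $q$ singular form a variety of dimension less than $\delta$. In particular, every pair in $\irond_d(\PP^1)$ is regular.

Let $D\subseteq M$ be the locus of maps lying on some quadric. It contains $t\mapsto[1:t:\dots:t^{r-1}:t^d]$, and it is the locus where a $(2d+1)\times N$ matrix has a kernel. Let $D_0$ be a component of $D$, and let $\kappa_0$ be the projective dimension of this kernel at its general point. The pairs lying over a dense open subset of $D_0$ form a $\PP^{\kappa_0}$-bundle, so
$$\dim D_0+\kappa_0\le\delta.$$
If $N>2d+1$, then $D_0=M$ and $\kappa_0\ge N-2-2d$. If $N\le2d+1$, then $D_0$ has codimension at most $2d+2-N$, that is, $\dim D_0\ge\delta$. In both cases $\dim D_0+\kappa_0=\delta$ and $\kappa_0=\max\{0,N-2-2d\}$. Since the bundle has dimension $\delta$, its general pair has $q$ smooth, and we take this pair as $z$.

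\textbf{(b)} By Riemann--Roch, the only $g^r_{2r}$ on $C$ is the canonical series. So the admissible maps form a single orbit of $\PGL_{r+1}$. By the theorems of Noether and Petri \cite[Chapter III]{ACGH}, the quadrics through the canonical curve form a projective space of dimension $N-1-3r=N-2-2d+g$, and they cut out $C$ as a scheme.

The general such quadric is smooth away from $C$, by Bertini's theorem. Along $C$, its differential is a general member of a space of sections generating the twisted conormal bundle $N_{C/\PP^r}^\vee(2)$. This bundle has rank $r-1\ge2$, so the differential vanishes nowhere on $C$. Hence $\irond_{2r}(C)$ is nonempty, of dimension $\gamma+N-1-3r=\delta$.
\end{proof}

\section{Secant Lines Contained in a Quadric}

\subsection{The polar divisor}

Let $C$ be a smooth curve, let $w=(f,q)\in\irond_d(C)$ and put $L=f^*\OO(1)$. Write $f=[s_0:\dots:s_r]$, and let $(q_{ij})$ be the symmetric matrix of $q$. The tensor
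$$b_w=\sum_{i,j}q_{ij}\,s_i\otimes s_j\in H^0(C,L)\otimes H^0(C,L)=H^0(C\times C,L\boxtimes L)$$
is nonzero, since the $s_i$ are linearly independent. Let $D_w\subset C\times C$ be its divisor of zeros. If $f(x)\ne f(y)$, then $(x,y)\in D_w$ exactly when the line through $f(x)$ and $f(y)$ lies in $q$.

\begin{lemma}\label{lem:polar}
Let $Y\subseteq\irond_d(C)$ be an irreducible locally closed subset that meets infinitely many orbits of $\PGL_{r+1}$. Then for general $(x,y)\in C\times C$ there is a pair $w=(f,q)\in Y$ with $(x,y)\in D_w$ and $f(x)\ne f(y)$.
\end{lemma}

\begin{proof}
The divisor $D_w$ determines $L\boxtimes L$, hence $L$, and it determines $b_w$ up to a scalar. Since $(q_{ij})$ is invertible, the image of $b_w:H^0(C,L)^\vee\to H^0(C,L)$ is the span $V$ of the $s_i$. So $D_w$ determines the series $(L,V)$ and the quadric in $\PP\Sym^2V$. In other words, it determines the orbit of $w$. Consequently, infinitely many different divisors $D_w$ occur for $w\in Y$. They all have the same degree with respect to a fixed polarization of $C\times C$, so they cannot all be supported on one curve. Hence
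$$\Gamma=\{(w,x,y)\in Y\times C\times C\mid(x,y)\in D_w\}$$
has a component $\Gamma_0$ that dominates $C\times C$.

The set $\Gamma$ is the zero locus of a nonzero section of a line bundle, so $\dim\Gamma_0=\dim Y+1$. The maps $f$ are birational onto their images, so the triples with $x\ne y$ and $f(x)=f(y)$ form a set of dimension at most $\dim Y$. Thus $f(x)\ne f(y)$ on a dense open subset of $\Gamma_0$, and this subset still dominates $C\times C$.
\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{prop:step}
Suppose that $\delta>\gamma$, and let $z$ be a regular pair of degree $d$ on a smooth curve $C$ of genus $g$. Then the general curve of genus $g+1$ carries a regular pair $z'$ of degree $d+1$ with
$$\kappa(z')\le\max\{0,\kappa(z)-1\}\qquad\text{and}\qquad p(z')\le\max\{\gamma,p(z)-1\}.$$
\end{proposition}

\begin{proof}
\emph{Step I: choosing the line.} Let $U\subseteq\irond_d(C)$ be the open set where $m$, $p$ and $\kappa$ do not exceed their values at $z$. Let $K\subseteq P\subseteq U$ consist of the pairs in $U$ having the same map as $z$, respectively the same line bundle as $z$. The sets $K,P,U$ have dimensions $\kappa(z),p(z),\delta$. Let $Y$ be a component of maximal dimension

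$\bullet$ of $K$, if $\kappa(z)>0$;

$\bullet$ of $P$, if $\kappa(z)=0$ and $p(z)>\gamma$;

$\bullet$ of $U$, otherwise.

\noindent Then $Y$ meets infinitely many orbits. In the first case this is because distinct pairs with the same map lie in distinct orbits, and in the other two because $\dim Y>\gamma$.

Choose $(x,y)\in C\times C$ general, and consider the closed subset
$$H=\{w\in U\mid(x,y)\in D_w\}.$$
It contains no component of $K$, $P$ or $U$. Indeed, it suffices to pick one pair in each of these finitely many components and to take $(x,y)$ outside their polar divisors. By Lemma \ref{lem:polar}, there is a pair $w=(f,q)\in Y\cap H$ with $f(x)\ne f(y)$.

Let $X=C\cup R$ be the nodal curve of genus $g+1$ obtained by gluing $R=\PP^1$ to $C$ at $x$ and $y$. Extend $f$ to $F:X\to q$ by mapping $R$ isomorphically onto the line through $f(x)$ and $f(y)$. This line is different from $f(C)$, so $F$ is admissible. We obtain a pair $z_1=(F,q)\in\irond_{d+1}(X)$.

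\emph{Step II: counting dimensions.} Every pair near $z_1$ has degree one on $R$, so its restriction to $C$ belongs to $H$. The extensions of a given pair on $C$ are the parametrizations
$$[\lambda:\mu]\mapsto[\lambda u+t\mu v],\qquad t\in\CC^*,$$
of the secant line, where $u,v\in\CC^{r+1}$ are fixed vectors representing the images of $x,y$. Therefore
$$m(z_1)\le\dim H+1\le\delta.$$
Since $\delta$ is the same for $(g,d)$ and $(g+1,d+1)$, the pair $z_1$ is regular.

If $\kappa(z)=0$, then $\kappa(z_1)\le\kappa(w)=0$. If $\kappa(z)>0$, then $w\in K$. As $K\not\subseteq H$, some quadric through $f(C)$ does not contain the line, and so $\kappa(z_1)\le\kappa(z)-1$.

Finally, changing $t$ rescales the gluing of the pulled-back line bundle at $y$ and leaves the gluing at $x$ unchanged. Different values of $t$ thus give nonisomorphic line bundles on $X$. So restriction to $C$ is injective on the pairs near $z_1$ with line bundle $F^*\OO(1)$. If $p(z)\le\gamma$, this gives $p(z_1)\le p(w)\le\gamma$. If $p(z)>\gamma$, then $w\in P$, and it gives $p(z_1)\le\dim(P\cap H)\le p(z)-1$.

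Applying Lemma \ref{lem:smoothing} to $z_1$ finishes the proof.
\end{proof}

\section{A Component of the Expected Dimension}

\begin{proof}[Proof of Theorem \ref{thm:Pr}]
By \eqref{eq:delta}, we have $\delta-\gamma\ge(r+1)(r-2)/2>0$ in case \textbf{(a)}, and $\delta-\gamma=r(r-3)/2>0$ in case \textbf{(b)}. Start with the pair given by Lemma \ref{lem:start}: in case \textbf{(a)} it has genus $0$ and degree $d-g$, and in case \textbf{(b)} it has genus $r+1$ and degree $2r$. Apply Proposition \ref{prop:step} until the genus is $g$. Each application raises $2d-g$ by one. We obtain a regular pair $z=(f,q)$ of degree $d$ on the general curve $C$ of genus $g$, with
$$\kappa(z)\le\max\{0,N-2-2d+g\}=0.$$
In case \textbf{(a)} we start with $p\le\delta$ and take $g$ steps, so that also $p(z)\le\max\{\gamma,\delta-g\}$.

It remains to pass from maps to linear series. The admissible maps of degree $d$ form a principal $\PGL_{r+1}$-bundle over an open subset of $G^r_d(C)$. Since $h^0(C,L^2)\ge2d+1-g\ge N$, the preimage $D$ of $Q^r_d(C)$ consists of the admissible maps that lie on a quadric. Let $D^\circ\subseteq D$ be the set of those that lie on no singular quadric. It is open in $D$, because the singular quadrics form a projective variety. Every pencil of quadrics has a singular member, so $D^\circ$ consists of the maps that lie on exactly one quadric, this quadric being smooth. Thus $f\in D^\circ$, and the projection $\irond_d(C)\to D$ is bijective over $D^\circ$.

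Let $W$ be a component of $\irond_d(C)$ through $z$. By regularity and Lemma \ref{lem:smoothing}, it has dimension $\delta$. By the previous paragraph, its image is dense in a component of $D$ of dimension $\delta$. This is the preimage of a component of $Q^r_d(C)$ of dimension $\delta-\gamma=\alpha(g,r,d)$, whose general member lies on a unique and smooth quadric.

In case \textbf{(a)}, the image of $W$ in $\Pic^d(C)$ has dimension at least
$$\delta-p(z)\ge\min\{\delta-\gamma,g\}=\min\{\alpha(g,r,d),g\}.$$
The opposite inequality is clear.
\end{proof}

\section{The Conjecture in $\PP^3$ and $\PP^4$}\label{sec:final}

\subsection{The proof of Theorem \ref{thm:P3}}

The upper bound here is the usual count of pencils, as in \cite{FO11} and \cite[\S3]{Robu26}. We include it for completeness.

When $g\ge1$ and $\rho(g,3,d)\ge0$, the inequality $2d+1-g<10$ holds only for $(g,d)=(1,4),(2,5),(4,6)$. In these cases every $g^3_d$ is complete, and either $d\ge2g+1$ or the series is canonical. Hence $\nu(\ell)$ is surjective. In all other cases, $\ell=(L,V)$ lies in $Q^3_d(C)$ exactly when $\ker\nu(\ell)$ contains a quadric, whose rank is then $4$ or $3$.

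$\bullet$ In rank $4$, the two rulings give $V=W_1\cdot W_2$ for two pencils whose degrees $a_1,a_2$ add up to $d$. Here the base divisor of $\ell$ is included in the first pencil. Such series depend on at most $\rho(g,1,a_1)+\rho(g,1,a_2)=2(d-g-2)$ parameters.

$\bullet$ In rank $3$, the space $V$ contains $h\cdot\Sym^2W$, where $(A,W)$ is a basepoint free pencil of some degree $a$ and $h$ is a nonzero section of $L\otimes A^{-2}$. The Gieseker--Petri theorem and the basepoint free pencil trick give $H^1(C,A^2)=0$, so $L$ is nonspecial. Choosing the pencil, the divisor of $h$ and a fourth section takes at most
$$(2a-g-2)+(d-2a)+(d-g-3)<2(d-g-2)$$
parameters.

In both cases $d$ is at least twice the gonality, that is, $d\ge2\lceil g/2\rceil+2$. This proves the emptiness statements.

In the remaining cases $d\ge g+2$, so $H^1(C,L^2)=0$ and $Q^3_d(C)$ is determinantal. Each of its components then has dimension at least $\alpha(g,3,d)=2(d-g-2)$, and hence exactly this dimension. For $d\ge g+3$ the locus is nonempty by Theorem \ref{thm:Pr}. For $d=g+2$ with $g=2a\ge6$, the curve has $\frac1{a+1}\binom{2a}{a}\ge2$ pencils of degree $a+1$, all complete and basepoint free. If $A_1\not\cong A_2$ are two of them, the basepoint free pencil trick shows that $H^0(A_1)\cdot H^0(A_2)$ has dimension $4$. This is a $g^3_d$ lying on a quadric. \qed

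\subsection{The proof of Theorem \ref{thm:P4}}

If $d=g+3$, the condition $\rho(g,4,d)\ge0$ means $g\ge5$. So the third assertion is Theorem \ref{thm:Pr} for $r=4$. The table shows where each induction starts.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
d-g & 3 & 4 & 5 & 6 & e\ge7\\
\hline
\text{starting genus and degree} & (5,8) & (0,4) & (0,5) & (0,6) & (0,e)\\
\hline
\text{starting value of }\kappa & 2 & 5 & 3 & 1 & 0\\
\hline
\text{first }(g,d)\text{ with }2d\ge g+14 & (8,11) & (6,10) & (4,9) & (2,8) & (0,e)\\
\hline
\text{dimension of the component} & 2 & 5 & 8 & 11 & 3e-7\\
\hline
\end{array}
\]

For $(g,d)=(8,11),(6,10),(4,9),(2,8)$ we have $\alpha(g,4,d)=\rho(g,4,d)-1$. Since $Q^4_d(C)$ has a component of this dimension and $G^4_d(C)$ is irreducible, $Q^4_d(C)$ is a proper closed subset. Its dimension is therefore $2,5,8,11$ respectively.

In the eight cases that remain, every $g^4_d$ is complete by Riemann--Roch, and $h^0(C,L^2)=2d+1-g<15$. So $Q^4_d(C)$ is the locus where $\nu$ is not surjective.

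$\bullet$ For $(g,d)=(1,5),(2,6),(3,7)$ we have $d\ge2g+1$, so the locus is empty.

$\bullet$ For $(g,d)=(5,8),(6,9),(7,10)$ we have $L=\omega_C(-E)$ with $E$ effective of degree $g-5$. As $\deg E+2$ is less than the gonality, $L$ is very ample. Inequality \eqref{eq:GL} holds, so the locus is empty.

$\bullet$ For $(g,d)=(4,8),(5,9)$, every $L$ is nonspecial and satisfies \eqref{eq:GL}. Thus $\nu$ is surjective if $L$ is very ample. The converse also holds, because $L^2$ is very ample. By Riemann--Roch, $L$ fails to be very ample exactly when $L=\omega_C(x+y-E)$ for some $x,y\in C$ and some effective divisor $E$ of degree $g-4$. The map $(x,y,E)\mapsto\omega_C(x+y-E)$ has injective differential at a general point, since $g-2$ general points of the canonical curve are linearly independent. The locus therefore has dimension $g-2$, which is $2$ and $3$ respectively. \qed

\end{document}
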